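\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{con}[thm]{Construction}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Staircases, visibility, and boundaries]{Staircases, visibility,\\ and the boundaries of cubulated groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We disprove the conjecture of Behrstock and Hagen that every locally finite, cocompact CAT(0) cube complex is fully visible. The failure can be forced by the group: we give a cubulated group for which no cubulation of any finite index subgroup is fully visible. We also construct one compact non-positively curved square complex whose universal cover contains every staircase as a convex subcomplex. Finally, for each $n$ we construct a cocompact CAT(0) space whose Tits boundary has every convex body in an open hemisphere of $S^n$ as a component.
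\end{abstract}

\maketitle

\section{Introduction}

A group acting on a CAT(0) cube complex can be studied through several boundaries. The Tits boundary records the flat sectors of the complex and governs its top dimensional quasiflats \cite{BKS,Huang}. Hagen's simplicial boundary is a combinatorial counterpart, built from infinite families of hyperplanes \cite{Hagen}. The two are homotopy equivalent \cite{FFH}, and the simplicial boundary can be used to detect divergence, thickness, and relative hyperbolicity \cite{Hagen,BehrstockHagen}.

In this paper, we ask how much a \emph{cubulation}, that is, a proper cocompact action on a CAT(0) cube complex, constrains these boundaries. A simplex of the simplicial boundary is \emph{visible} if it comes from the hyperplanes crossed by a geodesic ray, and a cube complex is \emph{fully visible} if all simplices are visible. The basic example where this fails is a \emph{staircase}: the squares in a quadrant that lie under the graph of an unbounded non-decreasing function. The horizontal hyperplanes of a staircase define a vertex at infinity, but a ray that crosses infinitely many of them must also cross infinitely many vertical hyperplanes.

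Behrstock and Hagen used full visibility as a hypothesis in their study of thickness, and they conjectured that it holds for every locally finite CAT(0) cube complex with a cocompact group action \cite[Conjecture 2.8]{BehrstockHagen}. Hagen and Susse proved the conjecture for cubulations satisfying any one of three additional conditions, which cover the virtually special case \cite{HagenSusse}. Shepherd then found cubulations that violate all three \cite{Shepherd}. Our first result shows that the conjecture is false, and that it cannot be repaired by changing the cubulation or passing to a finite index subgroup.

\begin{thm}\label{thm:intro_invisible}
There is a non-positively curved square complex with one vertex, nine edges, and sixteen squares whose fundamental group $G$ has the following property. If a finite index subgroup of $G$ acts properly and cocompactly on a CAT(0) cube complex $Y$, then the simplicial boundary of $Y$ has a vertex that is not visible.
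\end{thm}

A fully visible complex has no convex staircase \cite{HagenSusse}. Shepherd recorded the question of whether any cubulation contains one \cite[Remark 3.2]{Shepherd}. We show that a single cubulation contains all of them.

\begin{thm}\label{thm:intro_staircase}
There is a compact non-positively curved square complex whose universal cover contains every staircase as a convex subcomplex.
\end{thm}

A similar flexibility appears in the Tits boundary. For non-positively curved graph manifolds, the Tits boundary can have components that are arcs; see the work of Buyalo and Schroeder \cite{BuyaloSchroeder} and of Croke and Kleiner \cite{CrokeKleiner}. Using higher dimensional staircases whose steps face in varying directions, we obtain arbitrary convex bodies.

\begin{thm}\label{thm:intro_tits}
For each $n\geq 1$, there is a piecewise Euclidean CAT(0) space $X_n$ with a proper cocompact group action so that every compact convex subset of an open hemisphere of $S^n$ with non-empty interior is isometric to a component of the Tits boundary of $X_n$.
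\end{thm}

The space $X_1$ is the universal cover of the complex in Theorem \ref{thm:intro_invisible}. For $n\geq 2$ the construction is not cubical, and it has the following consequence.

\begin{cor}
The Tits boundary of a piecewise Euclidean CAT(0) space with a proper cocompact group action can have a round spherical disk as a component. In particular, it need not be a spherical polyhedral complex.
\end{cor}

The proofs of Theorems \ref{thm:intro_invisible} and \ref{thm:intro_tits} start from Shepherd's idea of forming an HNN extension along one axis of an anti-torus \cite{Shepherd}. Theorem \ref{thm:intro_tits} combines this with the rotating HNN extensions of Leary and Minasyan \cite{LearyMinasyan}. Theorem \ref{thm:intro_staircase} rests instead on the following statement about Wang tiles; the terms are defined in Sections \ref{subsec:tiles} and \ref{sec:paths}.

\begin{thm}\label{thm:tiles}
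There is a deterministic tile set $\tau$ with a subset $\tau_0$ so that, for every monotone path $\Pi$, the quadrant has a tiling by $\tau$ in which the tiles of $\tau_0$ occupy exactly the cells of $\Pi$.
\end{thm}

The link between deterministic tile sets and square complexes was used by Kari and Papasoglu \cite{KariPapasoglu}. Lukkarila drew a single diagonal line with such tiles by recursion over scales \cite{Lukkarila}, and Le Gloannec and Ollinger drew substitutive patterns \cite{LeGloannecOllinger}. We also use a recursion over scales. The new point is that the data describing an arbitrary monotone path can be stored along the rows and columns.

We do not know whether a group can have one cubulation that is fully visible and another that is not.

\subsection{Organization of the paper}
Section \ref{sec:background} fixes definitions and describes the group $G$. Section \ref{sec:paths} constructs the tile set of Theorem \ref{thm:tiles} and deduces Theorem \ref{thm:intro_staircase}. Section \ref{sec:simplicial} treats arbitrary cubulations of finite index subgroups of $G$ (Theorem \ref{thm:intro_invisible}), and Section \ref{sec:tits} treats the Tits boundary (Theorem \ref{thm:intro_tits}). These last three sections are independent of one another.

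\section{Background on cube complexes and their boundaries}\label{sec:background}

\subsection{CAT(0) geometry}
Our reference is \cite{BH}. We write $\mc N_D(A)$ for the closed $D$--neighborhood of a set $A$. If $\rho,\rho'$ are unit speed geodesic rays from a common point of a complete CAT(0) space, then the angular distance $\angle(\rho,\rho')$ between their endpoints satisfies
\begin{equation}\label{eq:cosine}
d(\rho(r),\rho'(r'))^2=r^2+r'^2-2rr'\bigl(\cos\angle(\rho,\rho')+o(1)\bigr)
\end{equation}
as $r,r'\to\infty$ \cite[II.9.8]{BH}. The \emph{Tits metric} is the associated length metric on the boundary. It agrees with $\angle$ on pairs at angular distance less than $\pi$.

Cube complexes always carry their CAT(0) metric. Hyperplanes and closed halfspaces are convex. Since a hyperplane $V$ has a product neighborhood, a geodesic line $A$ that meets $V$ either lies in $V$ or passes from one side to the other at a single point $A(s)$. In the second case we say $V$ \emph{crosses $A$ at $s$}.

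\subsection{The simplicial boundary}
Let $Y$ be a finite dimensional CAT(0) cube complex. A \emph{facing triple} is a set of three disjoint hyperplanes, none of which separates the other two.

\begin{defn}[\cite{Hagen}]
An infinite set $\mc U$ of hyperplanes is a \emph{unidirectional boundary set}, or \emph{UBS}, if
\begin{enumerate}
\item $\mc U$ contains no facing triple;
\item $\mc U$ is \emph{inseparable}: it contains every hyperplane that separates two of its elements; and
\item each element of $\mc U$ has a side containing only finitely many elements of $\mc U$.
\end{enumerate}
Two UBSs are \emph{equivalent} if their symmetric difference is finite. A UBS is \emph{minimal} if it is equivalent to each UBS that it contains.
\end{defn}

Each equivalence class of UBSs determines a simplex of the simplicial boundary $\partial_\triangle Y$, and the vertices are the classes of minimal UBSs. Every UBS contains a minimal one \cite[Section 3]{Hagen}. The hyperplanes dual to the edges of a combinatorial geodesic ray form a UBS, and a simplex is \emph{visible} if it is represented by a UBS of this form.

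\begin{lem}\label{lem:ubs}
Every infinite, inseparable set $\mc V$ of hyperplanes with no facing triple contains a minimal UBS.
\end{lem}

\begin{proof}
By Ramsey's theorem and finite dimensionality, $\mc V$ contains infinitely many pairwise disjoint hyperplanes. Pick one of them, $V_1$, and keep infinitely many that lie on a single side of it. Of any two of these, one separates the other from $V_1$. Since only finitely many hyperplanes separate two given ones, they form a nested sequence $V_2,V_3,\dots$.

Let $\mc U\subseteq\mc V$ consist of the hyperplanes that separate $V_1$ from some $V_m$. Any two elements of $\mc U$ separate $V_1$ from a common $V_m$. Hence $\mc U$ is inseparable, and the elements of $\mc U$ on the $V_1$--side of a given $W\in\mc U$ all separate $V_1$ from $W$. Thus $\mc U$ is a UBS, and it contains a minimal one.
\end{proof}

\subsection{Tile sets and square complexes}\label{subsec:tiles}
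A \emph{tile} is a unit square with a label on each of its north, south, east, and west sides. Tiles are never rotated or reflected. A finite set of tiles is \emph{deterministic} if no two distinct tiles agree on a pair of adjacent sides. This is usually called 4--way determinism.

For integers $x,y\geq1$, the \emph{cell} $(x,y)$ is the square $[x-1,x]\times[y-1,y]$; it lies in column $x$ and row $y$. A \emph{tiling} by $\tau$ is a labeling of the edges of the quadrant that makes each cell a copy of a tile of $\tau$. Determinism is preserved by superposing two tile sets. It is also preserved by grouping the cells into rectangular blocks of a fixed size, because a block can be filled in one cell at a time from any two adjacent sides.

A tile set $\tau$ defines a square complex $K(\tau)$ with one vertex, an oriented loop for each horizontal label and for each vertical label, and a square for each tile. The link of the vertex is bipartite, and it has no double edges exactly when $\tau$ is deterministic. In that case $K(\tau)$ is non-positively curved. If the link is a complete bipartite graph, then the universal cover is a product of two trees \cite{Wise}.

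A combinatorial map between non-positively curved square complexes is a local isometry if it embeds each vertex link as an induced subgraph \cite[Theorem 1]{CrispWiest}. It then lifts to an embedding of universal covers with convex image \cite[II.4.14]{BH}.

\subsection{An anti-torus}\label{subsec:antitorus}
Let $\alpha$ and $\beta$ range over $\F_3$, and define
\[
L=\bigl\langle a_\alpha,\ b_\beta,\ c_1,\ c_2 \bigm| b_\beta a_\alpha=a_{\alpha+\beta}b_{\beta-\alpha},\ \ c_ia_\alpha=a_\alpha c_i\bigr\rangle,
\qquad
G=\langle L,t\mid ta_0=a_0t\rangle .
\]
Put $a=a_0$ and $b=b_1$. The first nine relations come from an affine bireversible automaton of the kind studied in \cite{SkipperSteinberg}; see \cite{GlasnerMozes} for the passage to square complexes.

Regard the $a_\alpha$ as horizontal labels and the other generators as vertical labels. Either of $\alpha,\alpha+\beta$ together with either of $\beta,\beta-\alpha$ determines $(\alpha,\beta)$. The sixteen relations therefore form a deterministic tile set. Its square complex is the one in Theorem \ref{thm:intro_invisible}. Let $X$ be the universal cover and $x_0$ its base vertex.

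The fifteen relations of $L$ give a complete bipartite link. So $L$ acts on a product $T_h\times T_v$ of locally finite trees, preserving the factors, and the action on vertices is simply transitive. The stabilizer of the base vertex $v_0\in T_v$ is the free group $F=\langle a_0,a_1,a_2\rangle$, which is therefore commensurated by $L$. The tree $T_h$ is the Cayley tree of $F$. Each $b_\beta$ fixes its base vertex, and $c_1,c_2$ act trivially on it. Let $\ell\colon\R\to T_h$ be the axis of $a$, with $\ell(j)=a^j$.

The next lemma says that $a$ and $b$ span an anti-torus in the sense of Wise \cite{Wise}; compare \cite[Lemma 2.1]{Shepherd}.

\begin{lem}\label{lem:window}
For all $n,N\geq1$, there is a positive multiple $k$ of $N$ so that $\ell\cap b^k\ell$ is a compact segment that contains $\ell([-n,n])$ and is fixed pointwise by $b^k$.
\end{lem}

\begin{proof}
Since $b$ fixes $\ell(0)$ and $T_h$ is locally finite, we can choose $k$ so that $b^k$ fixes $\ell([-n,n])$ pointwise. It then fixes $\ell\cap b^k\ell$ pointwise. Suppose this intersection is unbounded. For infinitely many $j$, the element $a^{-j}b^ka^j$ fixes $\ell(0)$ and moves $v_0$ a distance $k$. Two of these elements coincide, so $b^k$ commutes with a non-trivial power of $a$. Hence $b^k$ fixes all of $\ell$.

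Now encode the ray $a_{\alpha_0}a_{\alpha_1}\cdots$ by $\alpha(z)=\sum\alpha_jz^j\in\F_3[[z]]$. By the relations, $b$ replaces $\alpha_j$ with $\alpha_j+1-(\alpha_0+\dots+\alpha_{j-1})$. That is,
\[
b\cdot\alpha(z)=\mu\,\alpha(z)+\frac1{1-z},\qquad\text{where }\mu=\frac{1-2z}{1-z}.
\]
Thus $b^k\cdot0=(1-\mu^k)/z$. This is non-zero because $\mu$ is not constant, a contradiction.
\end{proof}

\section{Drawing monotone paths with deterministic tiles}\label{sec:paths}

In this section, we prove Theorems \ref{thm:tiles} and \ref{thm:intro_staircase}. A \emph{monotone path} is an infinite sequence of cells that starts at $(1,1)$ and moves one step east or north each time.

The \emph{level} $\nu(z)$ of a non-zero integer $z$ is its $2$--adic valuation. A \emph{node of level $k$} is a pair $(x,y)\in\Z^2$ with $\nu(x)=\nu(y)=k$. These nodes form a square grid of mesh $2^{k+1}$. If $k\geq1$, the \emph{children} of such a node are the four nodes $(x\pm2^{k-1},y\pm2^{k-1})$ of level $k-1$. Every node has exactly one parent.

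\begin{con}\label{con:labels}
Given a monotone path $\Pi$, we define the following data.
\begin{itemize}
\item Active nodes: The node $(2i-1,2j-1)$ is \emph{active} if $(i,j)\in\Pi$. A node of positive level is active if one of its children is. At each level, the active nodes form a monotone path in the corresponding grid.

\item Markers: The \emph{marker} of a row of positive level says which of the four children of its westmost active node are active. The marker of a column of positive level does the same for its southmost active node. If the level is zero or there is no active node, the marker is blank. In particular, it is blank for non-positive indices.

\item Records: Let $y\geq 1$ have level $k$. The \emph{record} of row $y$ consists of the residue of $y/2^k$ modulo $8$ and the markers of the rows $y+j2^k$ for $|j|\leq14$. Records of columns are defined in the same way.

\item Signals: Consider the edge $\{x\}\times[y-1,y]$, where $y$ has level $k$. Let $m$ be the multiple of $2^{k+2}$ nearest to $x+\frac12$. The \emph{row signal} on this edge is the set of $(i,j)$ with $|i|,|j|\leq11$ for which $(m+i2^k,y+j2^k)$ is an active node of level $k$. \emph{Column signals} on horizontal edges are defined by exchanging the coordinates.
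\end{itemize}
Markers, records, and signals take values in finite sets that do not depend on $\Pi$.
\end{con}

Monotonicity enters through the following observation.

\begin{lem}\label{lem:children}
Let $q$ be a node of positive level. Which children of $q$ are active is determined by whether $q$ is active, whether its western neighbor of the same level is active, and the markers of the row and column of $q$.
\end{lem}

\begin{proof}
If $q$ is inactive, so are its children. If $q$ is active and its western neighbor is not, then $q$ is the westmost active node in its row. If both are active, the path enters the column of $q$ at $q$, so $q$ is the southmost active node in its column.
\end{proof}

We also need a background tiling that compares the level of a row with the level of a column.

\begin{lem}\label{lem:background}
There is a tiling of the quadrant by a deterministic tile set in which the tile at $(x,y)$ determines whether $\nu(x)=\nu(y)+1$ and whether $\nu(y)=\nu(x)+1$.
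\end{lem}

\begin{proof}
Let $\omega\in\F_4$ have order $3$, and let $u=1+z+w+\omega zw\in\F_4[[z,w]]$. Since $u^{2^i}\to1$, we have
\[
u^{-1}=\prod_{i\geq0}u^{2^i}=\prod_{i\geq0}\bigl(1+z^{2^i}+w^{2^i}+(\omega zw)^{2^i}\bigr)=\sum_{x,y\geq0}P(x,y)z^xw^y,
\]
where $P(x,y)=\omega^{\sum_i2^ix_iy_i}$ and $x_i,y_i$ are the binary digits of $x,y$. Hence, for $x,y\geq1$,
\[
P(x,y)+P(x-1,y)+P(x,y-1)+\omega P(x-1,y-1)=0 .
\]
Label each edge by the ordered pair of values of $P$ at its endpoints. Any three corners of a cell determine the fourth, so the resulting tile set is deterministic.

Passing from $x-1$ to $x$ lowers the digits below position $\nu(x)$ by one and raises the digit in position $\nu(x)$ by one. With $k=\min\{\nu(x),\nu(y)\}$, this gives
\[
\frac{P(x,y)\,P(x-1,y-1)}{P(x-1,y)\,P(x,y-1)}=
\begin{cases}\omega^{2^{k+1}-1}&\text{if }\nu(x)=\nu(y),\\ \omega^{-1}&\text{otherwise.}\end{cases}
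\]
As $3$ does not divide $2^{k+1}$, the tile at $(x,y)$ determines whether $\nu(x)=\nu(y)$.

Group the cells $(x,2y-1)$ and $(x,2y)$ into a single cell $(x,y)$. The new tile determines whether $\nu(x)=\nu(2y)=\nu(y)+1$. Superposing this tiling with its transpose proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tiles}]
Given $\Pi$, start with the tiling of Lemma \ref{lem:background}. Add to each vertical edge its row signal and the record of its row. Add to each horizontal edge its column signal and the record of its column. Let $\tau'$ be the finite set of all tiles that occur, as $\Pi$ ranges over all monotone paths.

\begin{claim}
The set $\tau'$ is deterministic.
\end{claim}

\begin{proof}
Two adjacent sides of a cell $(x,y)$ give the background tile, both records, one row signal, and one column signal. We must recover the other two signals by a rule that is independent of $x$, $y$, and $\Pi$.

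The point $m$ in Construction \ref{con:labels} is the same for the west and east sides of the cell unless $\nu(x)=\nu(y)+1$. So the two row signals agree except in that case. Likewise, the two column signals agree unless $\nu(y)=\nu(x)+1$. The background tile tells us which exception, if any, occurs.

Suppose that $\nu(y)=k$ and $\nu(x)=k+1$. Describe positions relative to $(x,y)$ in units of $2^k$, and measure distance with the maximum norm. We have $x/2^k\equiv2\pmod4$, and the row record gives $y/2^k$ modulo $8$. We therefore know the relative positions of all nodes of levels $k$ and $k+1$, without knowing $k$.

The column signal is centered at $(x,m')$, where $m'$ is the multiple of $2^{k+3}$ nearest to $y$. This point is within $3$ units of $(x,y)$, and its position is known from the row record. The signal has radius $22$ units. It thus tells us which nodes of level $k+1$ within $19$ units of $(x,y)$ are active.

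The two row signals are centered at $(x\pm2^{k+1},y)$, so they involve only nodes of level $k$ within $13$ units of $(x,y)$. The parents of these nodes are within $14$ units, and the western neighbors of the parents are within $18$ units. The markers of the rows and columns of the parents appear in the two records. By Lemma \ref{lem:children}, both row signals are determined.

The case $\nu(y)=\nu(x)+1$ follows from the same estimates with rows and columns exchanged.
\end{proof}

If $x$ and $y$ are odd, then the column record and a row signal at $(x,y)$ tell us whether the node $(x,y)$ is active. Group the cells $\{2i-1,2i\}\times\{2j-1,2j\}$ into a single cell $(i,j)$. Let $\tau$ be the resulting tile set, and let $\tau_0$ consist of the blocks whose southwest cell is an active node. These sets have the required properties.
\end{proof}

For an unbounded non-decreasing function $f\colon\Z_{\geq1}\to\Z_{\geq1}$, the \emph{staircase} $S_f$ is the union of the cells $(x,y)$ with $y\leq f(x)$. It is a CAT(0) square complex.

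\begin{proof}[Proof of Theorem \ref{thm:intro_staircase}]
We use the complex $K(\tau-\tau_0)$. Given $f$, put $f(0)=0$ and translate $S_f$ one step east. It becomes the union $S$ of the cells with $y\leq f(x-1)$. The cells
\[
\Pi=\{(x,y): f(x-1)<y\leq f(x)+1\}
\]
form a monotone path, and none of them is a cell of $S$. The tiling associated to $\Pi$ thus defines a combinatorial map $S\to K(\tau-\tau_0)$. This map is injective on links, since edges leaving a vertex in different compass directions have different images in the link.

It remains to show that the image of each link is an induced subgraph. The link of $K(\tau-\tau_0)$ is bipartite, so we need only consider a horizontal and a vertical edge of $S$ that are adjacent sides of a cell outside $S$. These are the south and east sides of a cell of the form $(x,f(x-1)+1)$. That cell belongs to $\Pi$, so its tile is in $\tau_0$. By determinism, no tile of $\tau-\tau_0$ has the same south and east labels. Hence the map is a local isometry, and it lifts to an embedding of $S$ as a convex subcomplex.
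\end{proof}

\section{The simplicial boundary of an arbitrary cubulation}\label{sec:simplicial}

In this section, we prove Theorem \ref{thm:intro_invisible}. Let $G'$ be a finite index subgroup of $G$ that acts properly and cocompactly on a CAT(0) cube complex $Y$. Then $Y$ is locally finite and finite dimensional. Put $L'=L\cap G'$ and $F'=F\cap G'$, and fix $N\geq1$ so that $G'$ contains the $N$th powers of $a,b,c_1,c_2$, and $t$.

The hyperplanes of $Y$ need not correspond to those of $X$. We first show that the way they cross an axis of $a^N$ is nevertheless controlled by the tree $T_h$ (Section \ref{subsec:transport}). We then follow hyperplanes along a sequence of translates of that axis (Section \ref{subsec:invisible}).

\subsection{Hyperplanes that cross an axis}\label{subsec:transport}
The generators $c_1$ and $c_2$ make $F'$ a centralizer, so a standard argument applies to it; compare \cite{Ruane}.

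\begin{lem}
The group $F'$ acts cocompactly on a non-empty closed convex subset $C$ of $Y$.
\end{lem}

\begin{proof}
We first check that $F'$ is the centralizer of $\{c_1^N,c_2^N\}$ in $G'$. The element $c_1^N$ is hyperbolic on $T_v$, so it is not conjugate in $L$ into $\langle a\rangle$. It therefore fixes just one vertex of the Bass--Serre tree of $G=L\ast_{\langle a\rangle}$, and its centralizer lies in $L$. An element of $L$ commuting with $c_1^N$ and $c_2^N$ preserves their axes in $T_v$. These meet only at $v_0$, so the element is in $F$. Conversely, $F$ commutes with $c_1$ and $c_2$.

Let $C=\{y\in Y: d(y,c_i^Ny)\leq r\text{ for }i=1,2\}$, with $r$ large enough that $C\neq\emptyset$. This set is closed, convex, and $F'$--invariant. Choose a compact set $B$ with $G'B=Y$. If $gB$ meets $C$, then properness leaves only finitely many possibilities for the pair $(g^{-1}c_1^Ng,\,g^{-1}c_2^Ng)$. This pair determines the coset $F'g$, so $F'$ acts cocompactly on $C$.
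\end{proof}

Thus $C$ is Gromov hyperbolic, and there is an $F'$--equivariant quasi-isometry $q\colon T_h\to C$. We use $q$ to identify $\partial T_h$ with $\partial C\subseteq\partial Y$. This identification is $L'$--equivariant. Indeed, for $h\in L'$, the maps $h^{-1}qh$ and $q$ are both equivariant under the finite index subgroup $F'\cap h^{-1}F'h$ of $F'$, so they are a bounded distance apart.

Let $A\subseteq C$ be an axis of $a^N$, parametrized at constant speed so that $a^NA(s)=A(s+N)$. Then $d(A(s),q(\ell(s)))$ is bounded. We parametrize each translate $gA$ by $s\mapsto gA(s)$.

Distant points of $Y$ are separated by a hyperplane, so some hyperplane crosses $A$. The hyperplanes that cross $A$ form finitely many $\langle a^N\rangle$--orbits. By convexity of the distance to a hyperplane, there is $\varepsilon>0$ so that
\begin{equation}\label{eq:diverge}
d(A(s'),V)\geq\varepsilon|s'-s|\qquad\text{whenever $V$ crosses $A$ at $s$.}
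\end{equation}
For such a hyperplane, let $V^+$ and $V^-$ be the closed halfspaces containing the positive and negative ends of $A$. A point of $\partial Y$ is \emph{deep} in $V^\pm$ if the distance to $V^\mp$ tends to infinity along one, and hence every, ray representing it. For $\zeta\in\partial T_h$, let $p(\zeta)\in\Z\cup\{\pm\infty\}$ be the parameter of its projection to $\ell$.

\begin{lem}\label{lem:sides}
There is $D_0>0$ so that the following holds whenever $V$ crosses $A$ at $s$. If $p(\zeta)\geq s+D_0$, then $\zeta$ is deep in $V^+$. If $p(\zeta)\leq s-D_0$, then $\zeta$ is deep in $V^-$.
\end{lem}

\begin{proof}
In the first case, the ray in $T_h$ from $\ell(s)$ to $\zeta$ passes through $\ell(s+D_0)$. By the Morse lemma, the ray in $C$ from $A(s)$ to $\zeta$ passes within a uniform distance $\delta$ of $A(s+D_0)$. Take $D_0>\delta/\varepsilon$. The distance to $V^-$ is convex along this ray. It vanishes at the start and is positive near $A(s+D_0)$ by \eqref{eq:diverge}, so it tends to infinity. The second case is symmetric.
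\end{proof}

The next lemma is the key estimate. Its constant does not depend on the distance between the two lines.

\begin{lem}\label{lem:transport}
There is an integer $E\geq1$ with the following property. Suppose $h\in L'$ fixes $\ell([-n,n])$ pointwise and $V$ crosses $A$ at $s$, where $|s|\leq n-E$. Then $V$ crosses $ht^NA$ at a parameter within $E$ of $s$.
\end{lem}

\begin{proof}
Take $E\geq D_0+2$. The endpoints of $h\ell$ project to $\ell$ at parameters at least $n$ and at most $-n$. By Lemma \ref{lem:sides}, the positive and negative endpoints of $hA$ are deep in $V^+$ and $V^-$, respectively. So $V$ crosses $hA$ at some $s'$.

Let $j_+=\lceil s+D_0\rceil$ and $j_-=\lfloor s-D_0\rfloor$, and choose $\zeta_\pm\in\partial T_h$ with $p(\zeta_\pm)=j_\pm$. Then $\zeta_\pm$ is deep in $V^\pm$. Since $h$ fixes a neighborhood of $\ell(j_\pm)$ in $\ell$, we also have $p(h^{-1}\zeta_\pm)=j_\pm$. A point cannot be deep in both halfspaces, so Lemma \ref{lem:sides} applied to $h^{-1}V$ gives $j_+>s'-D_0$ and $j_-<s'+D_0$. Hence $|s'-s|\leq2D_0+1$.

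Finally, $t$ commutes with $a$, so $d(A(r),t^NA(r))$ is bounded by a constant $\kappa$. By \eqref{eq:diverge}, the two points $hA(s'\pm(\kappa+1)/\varepsilon)$ lie on opposite sides of $V$ at distance more than $\kappa$ from it. The corresponding points of $ht^NA$ are then also on opposite sides. Any $E\geq2D_0+2+(\kappa+1)/\varepsilon$ therefore works.
\end{proof}

In the other direction, the anti-torus limits the number of hyperplanes that come close to two translates of $A$.

\begin{lem}\label{lem:bottleneck}
Let $k$ be as in Lemma \ref{lem:window}, and let $D\geq0$. Only finitely many hyperplanes meet both $\mc N_D(A)$ and $\mc N_D(b^kt^NA)$.
\end{lem}

\begin{proof}
Let $A'$ be a geodesic line in $C$ joining the endpoints of $b^k\ell$. It has the same endpoints in $\partial Y$ as $b^kt^NA$, so these two lines are at finite Hausdorff distance. The four endpoints of $A$ and $A'$ are distinct and $C$ is hyperbolic. Thus some ball meets every geodesic from a point of $A$ to a point of $A'$. By convexity of the metric, a larger ball meets every geodesic from $\mc N_D(A)$ to $\mc N_D(b^kt^NA)$. Hyperplanes are convex, so this ball meets each hyperplane in the statement. The lemma follows from local finiteness.
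\end{proof}

\subsection{Proof of Theorem \ref{thm:intro_invisible}}\label{subsec:invisible}
Fix $o\in Y$ and a quasi-isometry $\phi\colon Y\to X$ that is $G'$--equivariant up to bounded error. For $g\in G'$, let $W_g$ be the hyperplane of $X$ dual to the $t$--edge that ends at $gx_0$. It is the midline of a strip attached along $g(\ell\times\{v_0\})$. Its Hausdorff distance from $\phi(gA)$ is therefore bounded independently of $g$. Consequently, there is $D\geq0$ so that
\begin{equation}\label{eq:separate}
\text{a path in $Y$ whose endpoints map to opposite sides of $W_g$ meets $\mc N_D(gA)$.}
\end{equation}

\medskip
\noindent\textbf{Step 1:} Choosing a sequence of lines.

For even $i\geq2$, use Lemma \ref{lem:window} to choose $h_i=b^{k_i}\in L'$ that fixes $\ell([-2Ei,2Ei])$ pointwise. Let $M_i$ be the number of hyperplanes that meet both $\mc N_D(A)$ and $\mc N_D(h_it^NA)$. This is finite by Lemma \ref{lem:bottleneck}.

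For odd $i\geq1$, let $B_i$ be the closed ball in $Y$ of radius $M_{i+1}+i$ about $o$. Choose a positive multiple $k_i$ of $N$ so that $\phi(B_i)$ lies in the open ball of radius $k_i$ about $x_0$. Put $h_i=c_1^{k_i}$, which fixes all of $\ell$.

Define
\[
g_i=h_1t^Nh_2t^N\cdots h_it^N,\qquad A_i=g_iA,\qquad W_i=W_{g_i}.
\]
The infinite word $h_1t^Nh_2t^N\cdots$ is positive and uses only vertical letters. Since links in $X$ are bipartite, it spells a CAT(0) geodesic ray from $x_0$. This ray crosses the disjoint hyperplanes $W_1,W_2,\dots$ orthogonally and in order. In particular, $d(x_0,W_i)\geq k_i$ and $d(W_i,W_j)\geq j-i$ for $j>i$.

Let $\mc V$ be the set of hyperplanes of $Y$ that cross all but finitely many of the lines $A_j$.

\medskip
\noindent\textbf{Step 2:} The set $\mc V$ contains a minimal UBS.

Suppose $V$ crosses $A_i$ at a parameter in $[-2Ei,2Ei]$. Applying Lemma \ref{lem:transport} to $g_i^{-1}V$ and $h_{i+1}$ shows that $V$ crosses $A_{i+1}$ at a parameter in $[-2E(i+1),2E(i+1)]$. By induction, $V\in\mc V$. The number of hyperplanes that cross $A_i$ in $[-2Ei,2Ei]$ tends to infinity with $i$, so $\mc V$ is infinite.

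Any three elements of $\mc V$ cross a common geodesic line, so they are not a facing triple. If a hyperplane separates two elements of $\mc V$, then it crosses every line that they both cross, so $\mc V$ is inseparable. By Lemma \ref{lem:ubs}, there is a minimal UBS $\mc U\subseteq\mc V$.

\medskip
\noindent\textbf{Step 3:} The vertex represented by $\mc U$ is not visible.

Let $i$ be odd, and suppose $V\in\mc V$ meets $B_i$. By the choice of $k_i$, the set $\phi(B_i)$ is on the same side of $W_i$ and $W_{i+1}$ as $x_0$. For large $j$, the set $\phi(A_j)$ is on the other side of both, and $V$ meets $A_j$. Since $V$ is path connected, \eqref{eq:separate} shows that $V$ meets $\mc N_D(A_i)$ and $\mc N_D(A_{i+1})$. Translating by $g_i^{-1}$, we conclude that
\begin{equation}\label{eq:sparse}
\text{at most $M_{i+1}$ elements of $\mc V$ meet $B_i$.}
\end{equation}

Suppose a combinatorial geodesic ray $\gamma$ represents the class of $\mc U$. Then the number $m$ of its edges that are dual to hyperplanes outside $\mc V$ is finite. The ball $B_i$ contains at least $M_{i+1}+i-d(o,\gamma(0))-1$ edges of $\gamma$, and these are dual to distinct hyperplanes. By \eqref{eq:sparse}, we get $i\leq d(o,\gamma(0))+m+1$ for every odd $i$. This contradiction completes the proof. \qed

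\section{The Tits boundary}\label{sec:tits}

In this section, we prove Theorem \ref{thm:intro_tits}. We define $X_n$ in Section \ref{subsec:Xn}, embed the Euclidean cone over a given convex body in Section \ref{subsec:cone}, and show in Section \ref{subsec:component} that the boundary of this cone is a whole component.

\subsection{The space $X_n$}\label{subsec:Xn}
Let $e_1,\dots,e_n$ be the standard basis of $\R^n$. Let $R_0$ be the identity, and for $1\leq j<n$, let $R_j$ be the rotation through $\arccos(3/5)$ in the plane spanned by $e_j$ and $e_{j+1}$. These matrices are rational. The angle is an irrational multiple of $\pi$, so they generate a dense subgroup of $SO(n)$.

Identify $\Z^n$ with $\langle a\rangle\times\Z^{n-1}\leq L\times\Z^{n-1}$, and put
\[
G_n=\bigl\langle L\times\Z^{n-1},\ t_0,\dots,t_{n-1}\bigm| t_jzt_j^{-1}=R_jz\text{ for }z\in\Z^n\cap R_j^{-1}\Z^n\bigr\rangle .
\]
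Let $R\colon G_n\to SO(n)$ be the homomorphism that kills $L\times\Z^{n-1}$ and sends $t_j$ to $R_j$. The set $U=\{\pm R(g)e_1:g\in G_n\}$ is countable and dense in the unit sphere.

The group $L\times\Z^{n-1}$ acts on $T_h\times T_v\times\R^{n-1}$, and $\Z^n$ acts by translations on the flat $\Phi=\ell\times\{v_0\}\times\R^{n-1}$. We identify $\Phi$ with $\R^n$ and call its origin $o$. By \cite[II.11.21]{BH}, the group $G_n$ acts properly and cocompactly on a CAT(0) tree of spaces $X_n$. The vertex spaces are copies of $T_h\times T_v\times\R^{n-1}$. The edge spaces are \emph{slabs} $\R^n\times[0,1]$, and the slab for $t_j$ joins $R_jz\in\Phi$ to $t_jz\in t_j\Phi$ for each $z\in\R^n$. Note that $G_1=G$ and $X_1=X$.

\subsection{Embedding a cone}\label{subsec:cone}
Let $\Omega$ be a compact convex subset of an open hemisphere of $S^n$, with non-empty interior. The point of its Euclidean convex hull nearest the origin lies in the direction of a point of $\Omega$, and has positive inner product with all of $\Omega$. Rotate this direction to the last coordinate axis. The cone over $\Omega$ becomes
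\[
\operatorname{Cone}(K)=\{(y\sigma,y):\sigma\in K,\ y\geq0\},
\]
where $K\subseteq\R^n$ is compact and convex, contains $0$, and has non-empty interior. For a unit vector $u$, put $H(u)=\max_{\sigma\in K}\ip{\sigma}{u}\geq0$.

\begin{con}\label{con:corridor}
Let $u_1,u_2,\dots$ list each element of $U$ infinitely often. Put $g_0^+=1$ and $y_0^+=0$. Given $g_{i-1}^+$ and $y_{i-1}^+$, we make two choices.
\begin{itemize}
\item Turning: Choose a reduced word $w_i$ in the letters $t_j^{\pm1}$ so that $g_i^-=g_{i-1}^+w_i$ satisfies $R(g_i^-)e_1=\pm u_i$. By appending a power of $t_0$, arrange that $|w_i|>y_{i-1}^+$. Put $y_i^-=y_{i-1}^++|w_i|$.

\item Cutting: Choose $h_i=a^{p_i}b^{k_i}a^{-p_i}$, with $k_i$ as in Lemma \ref{lem:window}. Then $h_i$ fixes $\ell\cap h_i\ell=\ell(I_i)$ pointwise, where $I_i$ is a compact interval. We can make $I_i$ as long as we like by the choice of $k_i$, and translate it by any integer by the choice of $p_i$. We do so in such a way that
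\[
R(g_i^-)\bigl(I_i\times\R^{n-1}\bigr)=\bigl\{x:\lambda_i\leq\ip{x}{u_i}\leq\lceil y_i^-H(u_i)\rceil\bigr\}
\]
for some $\lambda_i\leq-y_i^-H(-u_i)$. This set, the $i$th \emph{window}, contains $y_i^-K$. Put $g_i^+=g_i^-h_i$ and $y_i^+=y_i^-+k_i$.
\end{itemize}
Write $\Phi_i^\pm=g_i^\pm\Phi$. The slabs corresponding to the letters of $w_i$ form a copy of $\R^n\times[y_{i-1}^+,y_i^-]$ running from $\Phi_{i-1}^+$ to $\Phi_i^-$. The flats $\Phi_i^-$ and $\Phi_i^+$ both lie in the \emph{block}
\[
g_i^-\bigl((\ell\cup h_i\ell)\times[v_0,h_iv_0]\times\R^{n-1}\bigr),
\]
whose middle factor has length $k_i$. Let $\mc C$ be the union of all these slabs and blocks.
\end{con}

Since $h_i\notin\Z^n$, the slabs of $\mc C$ follow a ray in the Bass--Serre tree. Each block is convex in its vertex space and contains the two flats along which the adjacent slabs are attached. Hence $\mc C$ is convex in $X_n$.

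Define $\Delta\colon\mc C\to\R^n\times[0,\infty)$ on the flats by
\[
\Delta(g_i^\pm z)=(R(g_i^\pm)z,\,y_i^\pm)\qquad(z\in\Phi).
\]
Extend it isometrically over each stack of slabs. Extend it over each block by folding $\ell\cup h_i\ell$ onto a line, identifying $\ell(s)$ with $h_i\ell(s)$. The map $\Delta$ is $1$--Lipschitz on each piece, and so on all of $\mc C$.

\begin{lem}\label{lem:cone}
There is an isometric embedding $\iota\colon\operatorname{Cone}(K)\to\mc C$ with $\Delta\circ\iota=\mathrm{id}$.
\end{lem}

\begin{proof}
On each stack of slabs, use the inverse of $\Delta$. On the $i$th block, use the inverse of the restriction of $\Delta$ to $g_i^-(h_i\ell\times[v_0,h_iv_0]\times\R^{n-1})$. These definitions agree at height $y_i^+$, because that subset contains $\Phi_i^+$. They agree at height $y_i^-$, because $y_i^-K$ lies in the window, where $\ell$ and $h_i\ell$ coincide. Thus $\iota$ is $1$--Lipschitz. It has the $1$--Lipschitz left inverse $\Delta$, so it preserves distances.
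\end{proof}

For $\sigma\in K$, let $\rho_\sigma$ be the unit speed ray from $o$ with image $\{\iota(y\sigma,y):y\geq0\}$. By \eqref{eq:cosine}, the endpoints of these rays form an isometric copy $\widehat\Omega$ of $\Omega$ in the Tits boundary. Each is at distance less than $\pi/2$ from the endpoint of $\rho_0$.

\subsection{Proof of Theorem \ref{thm:intro_tits}}\label{subsec:component}
Let $\eta$ be a unit speed ray from $o$ with $\theta=\angle(\eta,\rho_0)<\pi/2$. We will show that $\eta=\rho_\sigma$ for some $\sigma\in K$. This implies that $\widehat\Omega$ is an open ball in the Tits boundary. Being also compact and connected, it is then a component.

\begin{claim}
The ray $\eta$ meets every flat $\Phi_i^\pm$.
\end{claim}

\begin{proof}
Every path from $o$ to a sufficiently distant point of $\rho_0$ meets $\Phi_i^\pm$. If $\eta$ misses this flat, then the geodesic from $\eta(r\cos\theta)$ to $\rho_0(r)$ meets it for large $r$. Since $\Delta$ is $1$--Lipschitz, this geodesic has length at least $r-y_i^\pm$. But by \eqref{eq:cosine}, its length is $r(\sin\theta+o(1))$, and $\sin\theta<1$.
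\end{proof}

Let $\eta(r_i^\pm)$ be the first point of $\eta$ on $\Phi_i^\pm$, and let $(x_i^\pm,y_i^\pm)$ be its image under $\Delta$. The tree of spaces structure gives $r_{i-1}^+<r_i^-<r_i^+$.

\begin{claim}
The sequences $x_i^+/y_i^+$ and $x_i^-/y_i^-$ converge to a common limit $\sigma_\infty\in\R^n$.
\end{claim}

\begin{proof}
Write $(r,x,y)$ for $(r_i^\pm,x_i^\pm,y_i^\pm)$, and let $i\to\infty$. We have $y\leq r$ and $y\to\infty$. Fix $\sigma\in K$, and put $c(\sigma)=\sqrt{1+|\sigma|^2}\,\cos\angle(\eta,\rho_\sigma)$. The ray $\rho_\sigma$ meets the same flat at time $y\sqrt{1+|\sigma|^2}$, at distance $|x-y\sigma|$ from $\eta(r)$. By \eqref{eq:cosine},
\begin{equation}\label{eq:slope}
|x-y\sigma|^2=r^2+y^2(1+|\sigma|^2)-2ry\,c(\sigma)+o(r^2).
\end{equation}
For $\sigma=0$, this reads $|x|^2/r^2=\sin^2\theta+(y/r-\cos\theta)^2+o(1)$. On the other hand, $\Delta$ is $1$--Lipschitz, so
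\[
|x|\leq d\bigl(\eta(r),\rho_0(r\cos\theta)\bigr)=r(\sin\theta+o(1)).
\]
Therefore $y/r\to\cos\theta>0$. Subtracting the case $\sigma=0$ from \eqref{eq:slope} now gives $\ip{x/r}{\sigma}\to c(\sigma)-c(0)$. Since $K$ spans $\R^n$, the vectors $x/r$ converge, and so do the vectors $x/y$.
\end{proof}

\begin{claim}
The limit $\sigma_\infty$ lies in $K$.
\end{claim}

\begin{proof}
If not, then by density there is $u\in U$ with $\ip{\sigma_\infty}{u}>H(u)\geq0$. Recall that $y_i^->2y_{i-1}^+$. For a sufficiently large $i$ with $u_i=u$, we thus have
\[
\ip{x_i^-}{u}>\ip{x_{i-1}^+}{u}
\qquad\text{and}\qquad
\ip{x_i^-}{u}>\lceil y_i^-H(u)\rceil .
\]
Move the point $\eta(r_i^-)$ a short distance within $\Phi_i^-$ in the direction $-u$. By the first inequality, this decreases its distance to $\eta(r_{i-1}^+)$, as the two points lie in one Euclidean stack of slabs.

By the second inequality, the point lies outside the window and is moving toward it. In $T_h$, every geodesic from a point of $\ell-\ell(I_i)$ to $h_i\ell$ starts by running along $\ell$ toward $\ell(I_i)$. So the move also decreases the distance to $\eta(r_i^+)$. This is impossible, because $\eta$ is a geodesic.
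\end{proof}

The distance from $\eta(r_i^-)$ to $\rho_{\sigma_\infty}$ is at most $|x_i^--y_i^-\sigma_\infty|=o(r_i^-)$. The function $r\mapsto d(\eta(r),\rho_{\sigma_\infty})$ is convex, non-negative, and zero at $r=0$, so it vanishes identically. Hence $\eta=\rho_{\sigma_\infty}$, which proves the theorem. \qed

\begin{thebibliography}{BKS16}

\bibitem[BH16]{BehrstockHagen}
J.~Behrstock and M.~F. Hagen, \emph{Cubulated groups: thickness, relative hyperbolicity, and simplicial boundaries}, Groups Geom. Dyn. \textbf{10} (2016). arXiv:1212.0182.

\bibitem[BKS16]{BKS}
M.~Bestvina, B.~Kleiner, and M.~Sageev, \emph{Quasiflats in CAT(0) 2-complexes}, Algebr. Geom. Topol. \textbf{16} (2016).

\bibitem[BH99]{BH}
M.~R. Bridson and A.~Haefliger, \emph{Metric spaces of non-positive curvature}, Springer, 1999.

\bibitem[BS01]{BuyaloSchroeder}
S.~Buyalo and V.~Schroeder, \emph{On the asymptotic geometry of nonpositively curved graphmanifolds}, Trans. Amer. Math. Soc. \textbf{353} (2001).

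\bibitem[CW04]{CrispWiest}
J.~Crisp and B.~Wiest, \emph{Embeddings of graph braid and surface groups in right-angled Artin groups and braid groups}, Algebr. Geom. Topol. \textbf{4} (2004).

\bibitem[CK02]{CrokeKleiner}
C.~B. Croke and B.~Kleiner, \emph{The geodesic flow of a nonpositively curved graph manifold}, Geom. Funct. Anal. \textbf{12} (2002).

\bibitem[FFH23]{FFH}
T.~Fern\'os, D.~Futer, and M.~Hagen, \emph{Homotopy equivalent boundaries of cube complexes}, arXiv:2303.06932.

\bibitem[GM05]{GlasnerMozes}
Y.~Glasner and S.~Mozes, \emph{Automata and square complexes}, Geom. Dedicata \textbf{111} (2005).

\bibitem[Hag13]{Hagen}
M.~F. Hagen, \emph{The simplicial boundary of a CAT(0) cube complex}, Algebr. Geom. Topol. \textbf{13} (2013). Corrigendum, arXiv:2004.01182.

\bibitem[HS20]{HagenSusse}
M.~F. Hagen and T.~Susse, \emph{On hierarchical hyperbolicity of cubical groups}, Israel J. Math. \textbf{236} (2020). arXiv:1609.01313.

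\bibitem[Hua17]{Huang}
J.~Huang, \emph{Top-dimensional quasiflats in CAT(0) cube complexes}, Geom. Topol. \textbf{21} (2017).

\bibitem[KP99]{KariPapasoglu}
J.~Kari and P.~Papasoglu, \emph{Deterministic aperiodic tile sets}, Geom. Funct. Anal. \textbf{9} (1999).

\bibitem[LM21]{LearyMinasyan}
I.~J. Leary and A.~Minasyan, \emph{Commensurating HNN extensions: nonpositive curvature and biautomaticity}, Geom. Topol. \textbf{25} (2021).

\bibitem[LO12]{LeGloannecOllinger}
B.~Le~Gloannec and N.~Ollinger, \emph{Substitutions and strongly deterministic tilesets}, in How the World Computes (CiE 2012), Springer, 2012.

\bibitem[Luk09]{Lukkarila}
V.~Lukkarila, \emph{The 4-way deterministic tiling problem is undecidable}, Theoret. Comput. Sci. \textbf{410} (2009).

\bibitem[Rua01]{Ruane}
K.~Ruane, \emph{Dynamics of the action of a CAT(0) group on the boundary}, Geom. Dedicata \textbf{84} (2001).

\bibitem[She22]{Shepherd}
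S.~Shepherd, \emph{A cubulation with no factor system}, arXiv:2208.10421.

\bibitem[SS18]{SkipperSteinberg}
R.~Skipper and B.~Steinberg, \emph{Lamplighter groups, bireversible automata and rational series over finite rings}, arXiv:1807.00433.

\bibitem[Wis07]{Wise}
D.~T. Wise, \emph{Complete square complexes}, Comment. Math. Helv. \textbf{82} (2007).

\end{thebibliography}
\end{document}
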